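# Square-Root Runtime of the Two-State MIS Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-state MIS process is a randomized self-stabilizing program that computes a maximal independent set with one bit per vertex. Giakkoupis and Ziccardi conjectured that it terminates within polylogarithmically many rounds on the random graph $G_{n,p}$ for every $p$, and even on every graph. We refute both conjectures and determine the worst-case runtime on $n$-vertex graphs: it is $\sqrt n$, up to logarithmic factors. The upper bound comes from a counting argument, together with a bound on the *higher moments* of the hazard that each vertex accumulates. Its proof also indicates how to build a graph that attains it. A sparse variant of that graph gives a superpolylogarithmic lower bound on $G_{n,p}$.

## 1 Introduction

Randomization lets identical processors break symmetry with very little memory. It is especially useful in *self-stabilizing* systems, which must recover from an arbitrary initial state. The resulting programs can be a few lines long and still have runtimes that are poorly understood.

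This paper studies one such program, shown in Fig. 1. The vertices of a graph execute it in synchronous rounds. When no vertex tosses a coin any longer, the black vertices form a *maximal independent set* (MIS).

```
1  in each round, every vertex v does in parallel
2    if (v is black and has a black neighbor) or
3       (v is white and has no black neighbor) then
4      color(v) := Unif{black, white}
5    fi
```
**Fig. 1.** The two-state MIS process

**Runtime Analysis of the Two-State Process.** Randomized rules of this kind go back to [10]. Giakkoupis and Ziccardi [4] analyzed the runtime of Fig. 1 and obtained the following bounds, which hold with high probability.

- The runtime is $O(\Delta\log n)$ on graphs of maximum degree $\Delta$. It is $\Theta(\log^2 n)$ on a suitable disjoint union of cliques.
- It is polylogarithmic on $G_{n,p}$ if $p\le \mathrm{polylog}(n)/\sqrt n$ or $p\ge 1/\mathrm{polylog}(n)$.

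They conjectured a polylogarithmic bound for all $p$, and more strongly for all graphs. To our knowledge, the best bounds on the worst case have remained $\Omega(\log^2n)$ and $O(n\log n)$.

**Our Problem: Worst-Case Tail Probabilities.** Let $T$ be the number of rounds until termination. We ask for the least deadline $d=d(n)$ such that $\Pr(T>d)\le 1/n$ for every $n$-vertex graph and every initial coloring.

**Our Method: Hazards, Higher Moments, and Relay Graphs.** Kura, Urabe and Hasuo [7] bound a higher moment of an accumulated reward by tracking it together with all the lower moments. The binomial theorem tells how this vector changes in one step. Markov's inequality then turns the moments into a tail bound.

We use their supermartingales for one estimate. We reward each vertex with its conditional probability of being decided in the current round. Moments of order $\log n$ bound the total rewards of all vertices simultaneously. A counting argument then tracks the first and second moments of the number of times a vertex is used in a large collision. The rewards control the growth of the second moment, and this forces large collisions to be rare.

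The argument suggests that a slowest graph should spend about $\sqrt n$ fresh vertices at a time, while keeping the others blocked. Our *relay graphs* do so. Their analysis is a direct induction on time.

**Our Contributions.**

- On every graph and from every initial coloring, $T=O(\sqrt n\log^2n)$ with probability at least $1-1/n$ (Thm. 4.1).
- On some graphs, $T=\Omega(\sqrt n/\log^5n)$ with probability at least $1-1/n$. This holds even from the all-white, the all-black and the uniformly random coloring (Thm. 5.7).
- Let $p=2^{-(\log n)^\gamma}$ with $0<\gamma<1$. With probability $1-o(1)$, the graph $G_{n,p}$ has an initial coloring from which the process takes $2^{(\log n)^{\Omega(1)}}$ rounds (Thm. 6.4). This coloring depends on the graph, as self-stabilization permits.

**Organization.** In §2 we describe the process in terms of cohorts and ranks. The moment estimates are in §3, and they yield the upper bound in §4. Relay graphs are introduced in §5 and adapted to random graphs in §6. Related work and open questions follow in §7 and §8. Two proofs for §6 are in the appendices.

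## 2 Preliminaries

Logarithms are to base 2, and $[m]=\{1,\dots,m\}$. For a vertex $v$ of a graph $G=(V,E)$, we write $N(v)$ for its set of neighbors and $N[v]=N(v)\cup\{v\}$. To *join* two sets of vertices is to add all edges between them.

**Definition 2.1 (two-state process).** Let $B_t\subseteq V$ be the set of black vertices at time $t$. A vertex $v$ is *free* if $N[v]\cap B_t=\emptyset$. It is *active* if it is free, or if it is black and has a black neighbor. In round $t$, each active vertex independently takes a uniformly random color, which gives $B_{t+1}$. The *runtime* $T$ is the first time with no active vertex.

It is convenient to let a free vertex toss its coins in advance, up to and including the first outcome "white". This does not change the law of the process.

**Definition 2.2 (cohort, rank, winner).** The *cohort* $W_t$ is the set of vertices that are free at time $t\ge0$. Each $v\in W_t$ draws an independent *rank* $\rho$, the number of outcomes "black" before the first "white". Thus
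$$\Pr(\rho\ge j)=2^{-j}\qquad(j=0,1,\dots).$$
We also put $W_{-1}=B_0$, whose members have ranks distributed as $1+\rho$.

A vertex of $W_t$ is a *winner* of round $t$ if its rank is positive and strictly exceeds the ranks of all its neighbors in $W_t$.

Let $\mathcal F_t$ be generated by the ranks of the rounds before $t$. It determines $B_t$ and $W_t$.

**Lemma 2.3.** *Let $v\in W_t$ have rank $\rho$. If $v$ is not a winner, it is black at times $t+1,\dots,t+\rho$ and white at time $t+\rho+1$. If $v$ is a winner, it is black at all times after $t$, and it has no black neighbor from time $t+\rho$ on.*

*Proof.* In either case $v$ is black at times $t+1,\dots,t+\rho$. Suppose that $v$ is not a winner. Then either $\rho=0$, or a neighbor of rank at least $\rho$ keeps $v$ active at all these times. So $v$ turns white as claimed.

Suppose that $v$ is a winner. Its neighbors in $W_t$ are not winners, so they turn white by time $t+\rho$. Its other neighbors are white at time $t+1$. No neighbor is free while $v$ is black. Hence $v$ has no black neighbor at time $t+\rho$, and this persists. ∎

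**Definition 2.4 (hazard).** A vertex $u$ is *decided* at time $t$ if $N[u]$ contains a winner of a round before $t$. Let $U_t$ be the set of undecided vertices. The *hazard* and the *accumulated hazard* of $u$ are
$$\lambda_u(t)=\Pr(u\in U_t\setminus U_{t+1}\mid\mathcal F_t),\qquad \Lambda_u=\sum_{t\ge0}\lambda_u(t).$$
We write $\Lambda=\max_u\Lambda_u$.

The sets $U_t$ decrease, and $U_t$ is $\mathcal F_t$-measurable. By Lem. 2.3, a decided vertex is never free again, so $W_t\subseteq U_t$.

The next lemma adapts an argument of [9] to geometric ranks.

**Lemma 2.5.** *Let $t\ge0$, $u\in U_t$, $D\ge1$ and $X\subseteq N[u]\cap W_t$. Assume that $|X|\le D$ and that each member of $X$ has at most $D$ neighbors in $W_t$. Then $\lambda_u(t)\ge |X|/(4D)$.*

*Proof.* Among $s$ independent ranks, a specified one is positive and strictly largest with probability
$$\sum_{j\ge1}2^{-j-1}(1-2^{-j})^{s-1}\ \ge\ \frac12\sum_{j\ge1}\int_{2^{-j}}^{2^{1-j}}(1-x)^{s-1}\,dx=\frac1{2s}.$$
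For $v\in X$, apply this to the set $X\cup(N(v)\cap W_t)$, which has at most $2D$ elements. The resulting events are disjoint for different $v$. Each makes $v$ a winner and hence decides $u$. ∎

## 3 Ranking Supermartingales for Accumulated Hazards

We first recall the supermartingales of [7], in the version for rewards (Appendix C there). We state them for an arbitrary filtration.

**Definition 3.1 (time-elapse function and ranking supermartingale, [7]).** For $a\ge0$ and $1\le k\le K$, let
$$\mathrm{El}^{k}_a(x_1,\dots,x_K)=a^k+\sum_{j=1}^k\binom kj a^{k-j}x_j .$$
Let $(a_t)$ be a nonnegative adapted process. A *ranking supermartingale for $K$-th moments* of $\sum_t a_t$ is an adapted process $\eta(t)\in[0,\infty)^K$ such that, for all $t$ and $k$,
$$\eta_k(t)\ \ge\ \mathbb E\big[\mathrm{El}^k_{a_t}(\eta(t+1))\mid\mathcal F_t\big].$$

**Theorem 3.2 (soundness, [7]).** *In this setting, $\mathbb E[(\sum_{t\ge0}a_t)^k\mid\mathcal F_0]\le\eta_k(0)$ for each $k\le K$.*

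*Proof.* By the binomial theorem and induction on $M$, we have $\mathbb E[(\sum_{s=t}^{t+M-1}a_s)^k\mid\mathcal F_t]\le\eta_k(t)$ for all $t$ and $k$ simultaneously. Let $M\to\infty$ and use monotone convergence. ∎

### 3.1 Higher Moments of Hazards

**Proposition 3.3.** *For every vertex $u$ and integer $k\ge1$, we have $\mathbb E[\Lambda_u^k]\le k!$. Consequently $\Pr(\Lambda\ge2k)\le n2^{-k}$.*

*Proof.* Take $a_t=\lambda_u(t)$ and $\eta_k(t)=k!\cdot\mathbf 1[u\in U_t]$. If $u\notin U_t$, both sides of the condition in Def. 3.1 vanish. Otherwise, with $a=a_t\in[0,1]$, its right-hand side is
$$a^k+(1-a)\,k!\sum_{i=0}^{k-1}\frac{a^i}{i!}\ \le\ a^k+k!\,(1-a^k)\ \le\ k!.$$
So Thm. 3.2 applies. Markov's inequality gives $\Pr(\Lambda_u\ge2k)\le k!/(2k)^k\le2^{-k}$, and we sum over $u$. ∎

The first moment alone would not suffice. In §3.2 we use the past hazard of a vertex that is selected later, depending on the run. We therefore need the maximum over all vertices.

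### 3.2 Second Moments of Usage Counts

Let $\Delta_t$ be the maximum degree of the subgraph induced by $W_t$, with $\Delta_t=0$ if $W_t$ is empty. The following bound holds along each run.

**Proposition 3.4.** *For $D\ge1$, at most $4n(8\Lambda+1)/D$ rounds $t\ge0$ satisfy $D/2<\Delta_t\le D$.*

*Proof.* Take any $q$ such rounds. In each of them choose $u_t\in W_t$ of degree $\Delta_t$ in the cohort, and let $X_t=N(u_t)\cap W_t$. We go through these rounds in order. Let $c_v$ be the number of sets $X_t$ seen so far that contain $v$, and track
$$(S_1,S_2)=\Big(\sum_v c_v,\ \sum_v c_v^2\Big).$$
Round $t$ applies the time-elapse function with $a=1$ to $(c_v,c_v^2)$ for each $v\in X_t$. Thus $S_1$ grows by $|X_t|>D/2$, and $S_2$ grows by
$$|X_t|+2\sum_{s<t}|X_s\cap X_t|,$$
where $s$ ranges over the earlier chosen rounds.

The vertex $u_t$ is free at time $t$, so it was undecided at each earlier time $s$. Moreover $X_s\cap X_t\subseteq N(u_t)\cap W_s$. Lem. 2.5 therefore gives
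$$|X_s\cap X_t|\le4D\,\lambda_{u_t}(s).$$
Hence $S_2$ grows by at most $D(8\Lambda+1)$. At the end, the Cauchy–Schwarz inequality yields
$$(qD/2)^2\le S_1^2\le nS_2\le nqD(8\Lambda+1).\qquad∎$$

Summing over $D=2\sqrt n,4\sqrt n,8\sqrt n,\dots$ gives the following.

**Corollary 3.5.** *At most $4\sqrt n\,(8\Lambda+1)$ rounds $t\ge0$ satisfy $\Delta_t>\sqrt n$.* ∎

## 4 From Moments to Tail Probabilities

**Theorem 4.1.** *There is a constant $C$ such that, for all sufficiently large $n$, every $n$-vertex graph, every initial coloring and every integer $j\ge1$,*
$$\Pr\big(T>Cj\sqrt n\log^2n\big)\le n^{-j}.$$

*Proof.* Let $k=\lceil3\log n\rceil$ and $d=\lceil154\sqrt n\,k^2\rceil$. Consider the event that $\Lambda<2k$ and all ranks of rounds $-1,\dots,d$ are less than $2k$. By Prop. 3.3 it fails with probability at most
$$n2^{-k}+n(d+2)2^{1-2k}\le1/n.$$

Assume this event, and suppose that some vertex $u$ lies in $U_d$. Call a round $s\in\{-1,\dots,d\}$ *relevant* if $N[u]$ meets $W_s$.

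At each time $t\in\{0,\dots,d\}$, either $u$ is free or $N[u]$ contains a black vertex. Such a vertex has not won. By Lem. 2.3 it belonged to a cohort at most $2k-1$ rounds earlier. So there are at least $(d+1)/(2k)>77\sqrt n\,k$ relevant rounds.

On the other hand, a relevant round $s\ge0$ with $\Delta_s\le\sqrt n$ has $\lambda_u(s)\ge1/(4\sqrt n)$, by Lem. 2.5 with $|X|=1$. Together with Cor. 3.5, this bounds the number of relevant rounds by
$$1+4\sqrt n\,\Lambda+4\sqrt n\,(8\Lambda+1)\le77\sqrt n\,k.$$
This is a contradiction, so $U_d=\emptyset$.

By Lem. 2.3, no vertex is active at time $d+2k$. Thus $\Pr(T>d+2k)\le1/n$ from every initial coloring. The Markov property of $(B_t)$ gives the claim for all $j$. ∎

## 5 A Matching Lower Bound

Our graph consists of layers that become free one after another. While a layer runs, its *timers* block the next layer briefly, and its *shields* block the later layers for longer. Its *sinks* make sure that no timer or shield wins.

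A single unusually large rank could delay the next layer until the shields have turned white. To prevent this, each layer is split into independent *lanes*. Any one lane suffices to carry on.

### 5.1 Relay Graphs

Let $\kappa$ be a sufficiently large power of two. Let $m$ and $Q$ be integers with $2\le Q\le m\le2^{\kappa/4}$. Define the integer $\ell$ by $2^\ell=8\kappa^2$.

**Definition 5.1 (relay graph $R(\kappa,m,Q)$).** For each *layer* $j\in[m]$ and *lane* $r\in[\kappa]$ there is a *cell* $C_{j,r}$. It consists of the following vertices.

- For each $r'\in[\kappa]$, a group of $\kappa2^{\ell}$ *timers* aimed at lane $r'$.
- For each $r'\in[\kappa]$, a group of $\kappa2^{2\ell}$ *shields* aimed at lane $r'$.
- A group of $\kappa2^w$ *sinks*.

Timers and shields are called *gates*. Here $w$ is the least integer such that $2^w$ is at least eight times the total number of gates.

Let $\mathrm{In}(j,r)$ consist of the gates aimed at lane $r$ that are timers of layer $j-1$ or shields of a layer in $\{j-Q,\dots,j-2\}$. The edges are as follows.

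- **(E1)** The gates of each layer are joined to all sinks of that layer.
- **(E2)** $\mathrm{In}(j,r)$ is joined to $C_{j,r}$.

There are at most $128m\kappa^7$ gates. Hence $w\le\kappa$, and the graph has $O(m^2\kappa^9)$ vertices.

We first use an artificial start. The process is *ignited at* a set $X$ if all vertices are white at time $0$, only $X$ forms the cohort of round $0$, and the usual rule applies from time $1$ on. Lem. 2.3 remains valid. We ignite relay graphs at the union of the cells of layer 1.

### 5.2 The Schedule

Sample in advance the rank that each vertex uses when it is first free.

**Lemma 5.2.** *With probability at least $3/4$, the following hold.*

- **(G1)** *Every timer group contains a rank at least $\ell$. Every shield group contains a rank at least $2\ell$.*
- **(G2)** *Every gate has rank less than $w$. Every sink group contains a rank at least $w$.*
- **(G3)** *For each $j<m$ there is a lane $r$ such that, in $\mathrm{In}(j+1,r)$, every timer has rank less than $2\ell$ and every shield of layer $i$ has rank less than $(j-i+2)\ell$.*

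*Proof.* A group of $\kappa2^a$ vertices has no rank at least $a$ with probability at most $e^{-\kappa}$. There are $O(m\kappa^2)$ groups. Some gate has rank at least $w$ with probability at most $1/8$.

For fixed $j$, a given lane violates the condition in (G3) with probability at most
$$\kappa^22^{-\ell}+\sum_{i<j}\kappa^22^{-(j-i)\ell}\le3/8.$$
These events are independent across lanes, so (G3) fails with probability at most $m(3/8)^\kappa$. As $m\le2^{\kappa/4}$, the total failure probability is $1/8+o(1)$. ∎

We now define the intended behavior from these ranks alone. Put $t_{1,r}=0$ for all $r$. Given the times for the layers up to $j$, proceed as follows.

- Put $t_j=\min_rt_{j,r}$, and call $C_{j,r}$ *leading* if $t_{j,r}=t_j$.
- A gate of rank $\rho$ in a leading cell of layer $j$ is *on* at the times in $(t_j,t_j+\rho]$. The other gates of that layer are never on.
- Let $t_{j+1,r}$ be the least time after $t_j$ at which no gate of $\mathrm{In}(j+1,r)$ is on.

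**Lemma 5.3.** *Under (G1)–(G3), the following hold.*

- **(S1)** $t_j+\ell<t_{j+1}\le t_j+2\ell$.
- **(S2)** $t_j\le t_{j,r}\le t_j+\kappa$.
- **(S3)** *Some gate of $\mathrm{In}(j,r)$ is on at each time $t$ with $t_{\max(1,j-Q)}<t<t_{j,r}$.*

*Proof.* By (G1), a leading cell of layer $j$ has, for every lane, a timer aimed at that lane that is on throughout $(t_j,t_j+\ell]$. This gives the first inequality of (S1). In particular $t_i\le t_j-(j-i)\ell$ for $i<j$. So for the lane $r$ provided by (G3), no gate of $\mathrm{In}(j+1,r)$ is on at time $t_j+2\ell$. This gives the second inequality.

Property (S2) holds because all gates have rank less than $\kappa$.

For (S3), the case $t>t_{j-1}$ is the definition of $t_{j,r}$. Otherwise $t\in(t_i,t_{i+1}]$ for some layer $i$ with $j-Q\le i\le j-2$. By (G1) and (S1), a shield of layer $i$ aimed at lane $r$ is then on. ∎

**Proposition 5.4.** *On the ignited graph $R(\kappa,m,m)$, we have $T\ge m$ with probability at least $3/4$.*

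*Proof.* Assume (G1)–(G3). We prove the following by induction on time.

1. A gate of layer $j$ is free only at time $t_j$, and it is free then exactly if its cell is leading.
2. A sink of layer $j$ is not free before $t_j$. It is free at $t_j$ if its cell is leading.

Ignition gives both claims at time $0$. Assume them before a time $t>0$.

Consider a layer $j$ with $t_j<t$. By (G2), one of its sinks won in round $t_j$. By (E1), all gates of the layer are decided and none of them has won. They are therefore not free at time $t$. By Lem. 2.3, they are black exactly when they are on.

In a layer $j$ with $t_j\ge t$, no vertex has been free yet, so all are white. Let $v\in C_{j,r}$ lie in such a layer.

- If $t<t_{j,r}$, then $v$ has a black neighbor by (S3), since $Q=m$.
- If $t=t_{j,r}$, the cell is leading. Every neighbor of $v$ lies in $\mathrm{In}(j,r)$ or in a layer numbered at least $j$. All of these are white, so $v$ is free.

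This completes the induction. Some vertex is free at time $t_m$, and $t_m\ge m$ by (S1). ∎

### 5.3 Ignition

We give two ways to obtain the artificial start from a genuine one. The first is used in §6.

**Lemma 5.5.** *Let $X$ be a set of vertices of a graph $H$. Add adjacent vertices $o,o'$, and join $o$ to $V(H)\setminus X$. Start with only $o,o'$ black. Conditionally on an event of probability $1/4$, the process on $H$ is the one ignited at $X$.*

*Proof.* The first cohort is $X$. With probability $1/4$, at time $1$ the vertex $o$ is white and $o'$ is black. Both then keep their colors forever. ∎

**Lemma 5.6.** *Let $H$ have $h$ vertices, and let $X\subseteq V(H)$. There is a connected graph on $O(h)$ vertices that contains $H$ and has the following property. From the all-white coloring, conditionally on an event of probability at least an absolute constant $c_0>0$, the process on $H$ is, after a fixed delay, the one ignited at $X$.*

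*Proof.* Choose $a$ with $2h\le2^a<4h$, and add independent sets $Z_1,Z_2,Z_3$ of size $2^a$. Join $Z_1$ to $V(H)$, join $Z_2$ to $V(H)\setminus X$, and join $Z_3$ to $Z_1\cup Z_2$.

All vertices are free at time $0$. Consider the event that the ranks in $H$ are less than $a$, and the largest ranks in $Z_1,Z_2,Z_3$ are $a,a+1,a+2$ respectively. The first condition has probability at least $1/2$. For $i=0,1,2$, the largest of $2^a$ ranks equals $a+i$ with probability
$$(1-2^{-a-i-1})^{2^a}-(1-2^{-a-i})^{2^a}.$$
This is positive and has a positive limit as $a\to\infty$. The four conditions are independent, which gives $c_0$.

On this event, only vertices of $Z_3$ win round $0$, and $Z_1\cup Z_2$ becomes decided. The set $Z_1$ blocks $H$ at times $1,\dots,a$. At time $a+1$, both $H$ and $Z_1$ are white, while $Z_2$ still blocks $V(H)\setminus X$. From time $a+2$ on, $Z_1\cup Z_2$ is white. ∎

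**Theorem 5.7.** *There is $c>0$ such that, for all sufficiently large $n$, some $n$-vertex graph satisfies*
$$\Pr\big(T\ge c\sqrt n/\log^5n\big)\ge1-1/n$$
*from the all-white, the all-black and the uniformly random initial coloring.*

*Proof.* Let $\kappa$ be the power of two in $[4\log n,8\log n)$. Apply Lem. 5.6 to $R(\kappa,m,m)$. By Prop. 5.4, the resulting graph needs at least $m$ rounds from the all-white coloring with probability at least $3c_0/4$.

Take $O(\log n)$ disjoint copies, enough that this happens in some copy with probability at least $1-1/n$. They have $O(m^2\log^{10}n)$ vertices in total. So we may take $m=\Theta(\sqrt n/\log^5n)$ and fill up with isolated vertices.

In the copies, every vertex is active under either monochromatic coloring. In both cases their coloring at time $1$ is uniformly random. The other two starts therefore satisfy the same bound, up to one round. ∎

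Thms. 4.1 and 5.7 together also determine the order of every moment.

**Corollary 5.8.** *For each fixed $k\ge1$, the maximum of $\mathbb E[T^k]$ over all $n$-vertex graphs and initial colorings is $n^{k/2+o(1)}$.* ∎

## 6 Random Graphs

To slow the process down on $G_{n,p}$, we find a slow induced subgraph and cut it off by black vertices that never change. The graph $R(\kappa,m,m)$ is too dense for this, because its late layers are adjacent to shields of almost all earlier ones.

We therefore keep the range $Q$ short. Distant layers are blocked by a few *holders*, which are used repeatedly. Each use consumes fresh *fuel*, which prevents the holders from winning. *Leaves* in turn prevent the fuel from winning.

Fix $m=2^{\kappa/4}$, $Q=4\kappa^2$ and $P=Q+2\kappa$. A *block* is a set of layers
$$J=\{(b-1)2^a+1,\dots,b2^a\}\subseteq[m]\qquad\text{with }2^a\ge Q/2.$$
Its *duty* is the set of layers in the blocks of the same length with indices $b-2$ and $b-3$, as far as these exist.

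**Definition 6.1 (sparse relay graph $R^*(\kappa)$).** Start from $R(\kappa,m,Q)$ and add the following vertices.

- Each cell gets $\kappa2^{\kappa^2}$ *fuel* vertices.
- Each fuel vertex gets $2\kappa^22^{2\kappa^2}$ *leaves* of its own, which lie in the same cell.
- For each block $J$, lane $r$, and residue class modulo $P$ that meets the duty of $J$, there is a group of $\kappa2^{2\ell}$ *holders of $J$*. This group belongs to every cell $C_{j,r}$ such that $j$ is in the duty and in the residue class.

Only holders can belong to several cells. The *first layer* of a vertex is the least layer of a cell containing it. Rule (E2) now applies to the enlarged cells, and there are three more rules.

- **(E3)** The holders of $J$ are joined to all vertices whose first layer is in $J$.
- **(E4)** In each cell, the holders are joined to the fuel, and each fuel vertex is joined to its own leaves.
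- **(E5)** Each holder is joined to all leaves of its last cell.

A graph is *$g$-degenerate* if its vertices can be ordered so that each has at most $g$ earlier neighbors.

**Proposition 6.2.** *For large $\kappa$, the graph $R^*(\kappa)$ has at most $2^{3\kappa^2+\kappa}$ vertices and is $O(\kappa^9)$-degenerate. When it is ignited, $T\ge2^{\kappa/4}$ with probability at least $1/2$.*

The proof is in Appendix A.

**Lemma 6.3.** *Let $H=H_n$ be a $g$-degenerate graph on $h$ vertices, where $g\ge1$ and $h\to\infty$. Assume $p\le h^{-7}$ and $p^g\ge n^{-1/2}$. With probability $1-o(1)$, the graph $G_{n,p}$ contains an induced copy of $H$ and a disjoint independent set $I$ such that:*

- *no edge joins $I$ to the copy; and*
- *every outside neighbor of the copy has a neighbor in $I$.*

The proof is in Appendix B.

**Theorem 6.4.** *Fix $\gamma\in(0,1)$. Let $p=2^{-(\log n)^\gamma}$ and $\delta=\min\{\gamma/3,(1-\gamma)/10\}$. With probability $1-o(1)$, the graph $G_{n,p}$ has an initial coloring from which*
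$$\Pr\big(T\ge2^{(\log n)^\delta/8}\big)=1-o(1).$$

*Proof.* Let $\kappa$ be the largest power of two not exceeding $(\log n)^\delta$. Let $H$ consist of $\kappa$ disjoint copies of $R^*(\kappa)$, each extended and colored as in Lem. 5.5. Add isolated vertices so that $h=2^{4\kappa^2}$. By Prop. 6.2, the process on $H$ lasts at least $2^{\kappa/4}$ rounds with probability at least $1-(7/8)^\kappa$.

The graph $H$ is $g$-degenerate with $g=O(\kappa^9)$. For large $n$ we have $28\kappa^2\le(\log n)^\gamma$ and $g(\log n)^\gamma\le\frac12\log n$. So Lem. 6.3 applies.

Color the copy of $H$ as above, color $I$ black, and color everything else white. The vertices of $I$ have no black neighbors, so they stay black. All outside neighbors of the copy therefore stay white, and the copy evolves exactly as $H$ does. ∎

## 7 Related Work

**Self-Stabilizing MIS.** The closest work is [4], whose bounds were recalled in §1. Its bound $O(\Delta\log n)$ is better than Thm. 4.1 on graphs of small degree. The values of $p$ in Thm. 6.4 lie between the two ranges treated there.

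That paper also gives an extension with a larger constant number of states, which is polylogarithmic on $G_{n,p}$ for all $p$. Thm. 6.4 separates this extension from the original process. Other self-stabilizing algorithms use more memory or a different communication model [2, 3]. Our lower bounds concern only the program in Fig. 1.

**Rank-Based MIS Algorithms.** By Lem. 2.3, each round performs one step of a Luby-type algorithm [1, 8, 9] on the current cohort. The disjoint events in Lem. 2.5 follow Métivier et al. [9]. In those algorithms every undecided vertex competes in every step. Here a cohort can be a tiny part of the undecided graph, and relay graphs exploit this.

**Moment Methods and Other Tools.** Def. 3.1, Thm. 3.2 and the passage from moments to tail probabilities are due to Kura, Urabe and Hasuo [7]. They synthesize supermartingales for a given program, whereas we use an explicit one for all graphs. The light tail of an accumulated hazard is a classical phenomenon, and it can also be derived from an exponential supermartingale.

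The last step of Prop. 3.4 is the counting argument behind Corrádi's lemma (see [6]). What is specific to our setting is that the intersections are bounded by the past hazard of a later center. The first phase in Appendix B is the greedy procedure of [5].

## 8 Conclusions and Future Work

We showed that the worst-case runtime of the two-state MIS process is $\sqrt n$ up to logarithmic factors, both with high probability and in every moment. The process also fails to be polylogarithmic on $G_{n,p}$ for a range of intermediate densities.

**Future Work.** A factor of $\log^7n$ separates Thms. 4.1 and 5.7, and we have not tried to optimize it. For random graphs, our results do not cover $p=n^{-\alpha}$ with $0<\alpha<1/2$, or initial colorings chosen independently of the graph. It would also be interesting to know whether relay graphs can be adapted to the larger constant-state processes of [4].

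# Appendix

## A Proof of Proposition 6.2

### A.1 Blocks, Size and Degeneracy

Every layer in the duty of $J$ is more than $Q/2$ below every layer of $J$. Duties are intervals, so consecutive cells of a holder are exactly $P$ layers apart.

**Lemma A.1.** *If $i,j\in[m]$ and $i<j-Q$, then some block contains $j$ and has $i$ in its duty.*

*Proof.* Let $e_a=\lceil j/2^a\rceil-\lceil i/2^a\rceil$. This is at least $2$ when $2^a=Q/2$, and it is $0$ when $2^a=m$. Also, $e_a\ge4$ implies $e_{a+1}\ge2$. So the largest $a$ with $e_a\ge2$ has $e_a\in\{2,3\}$. ∎

A layer lies in at most $\kappa$ blocks and at most $\kappa$ duties. Thus a cell contains at most $\kappa$ holder groups. The $2m\kappa^42^{3\kappa^2}$ leaves outnumber all other vertices, which gives the size bound.

We charge each edge to one endpoint as follows. Recall that $2^{2\ell}=O(\kappa^4)$ and $P,Q=O(\kappa^2)$.

| Edges | Charged to | Charge per vertex |
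|---|---|---|
| (E1) | the sink | $O(\kappa^7)$ |
| (E2), cell member not a holder | the cell member | $O(\kappa^8)$ |
| (E2), cell member a holder | the gate | $O(\kappa^8)$ |
| (E3) | the vertex with first layer in $J$ | $O(\kappa^9)$ |
| (E4), holder to fuel | the fuel vertex | $O(\kappa^6)$ |
| (E4) and (E5), at a leaf | the leaf | $O(\kappa^6)$ |

Every subgraph thus has average degree $O(\kappa^9)$. Repeatedly removing a vertex of minimum degree gives the degeneracy bound.

### A.2 The Ranks

For each vertex, sample in advance one rank for each cell that contains it. These ranks are used in order at the successive times when the vertex is free. Besides (G1)–(G3), we require the following.

- **(G4)** In each of its cells, each holder group has largest rank in $[2\ell,\kappa)$.
- **(G5)** The fuel of each cell has largest rank in $[\kappa^2,2\kappa^2)$.
- **(G6)** Each fuel vertex has a leaf of rank at least $2\kappa^2$.

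These conditions fail with total probability at most
$$m\kappa^2\big(e^{-\kappa}+\kappa2^{2\ell-\kappa}\big)+m\kappa\big(e^{-\kappa}+\kappa2^{-\kappa^2}\big)+m\kappa^22^{\kappa^2}e^{-2\kappa^2}=o(1).$$
So (G1)–(G6) hold with probability at least $1/2$, and we assume them from now on. The schedule is defined from the gates as in §5.2, and Lem. 5.3 applies.

### A.3 The Process Follows the Schedule

We prove claims 1 and 2 from the proof of Prop. 5.4, together with two more.

3. A holder or fuel vertex is free exactly at the times $t_{j,r}$ of the cells that contain it.
4. A leaf of $C_{j,r}$ is first free at time $t_{j,r}$.

As before, these imply $T\ge t_m\ge m$. They hold at time $0$ by ignition. Assume them before a time $t>0$.

**Consequences of the hypothesis.** Let $t_j<t$. The holders adjacent to a sink of layer $j$ have all their cells below layer $j-Q/2$. By (S1) and (S2), they were not free at time $t_j$. So a sink of layer $j$ won that round, as in Prop. 5.4. The gates of layer $j$ are therefore decided, and they are black exactly when they are on.

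Let $t_{j,r}<t$. The holders, fuel and leaves of $C_{j,r}$ were free together at time $t_{j,r}$. No holder won, by (G4) and (G5). Each fuel vertex had a winning leaf by (G6), because all neighbors of a leaf have ranks less than $2\kappa^2$. So this fuel did not win and is decided. By (E5), the holders whose last cell is $C_{j,r}$ are decided too.

Lem. 2.3 and (S2) now give the following.

- A holder is black at time $t$ only if $t_{j,r}<t<t_j+2\kappa$ for one of its cells $C_{j,r}$.
- A fuel vertex of $C_{j,r}$ is black at time $t$ only if $t_{j,r}<t<t_j+3\kappa^2$.

**No vertex is free too early.** Decided vertices are not free. It remains to consider a vertex $v$ that has a cell $C_{j,r}$ with $t_{j,r}\ge t$. Take the earliest such cell, and suppose that $t<t_{j,r}$. We exhibit a black neighbor of $v$.

If $t>t_{\max(1,j-Q)}$, then (S3) provides one. Otherwise $t\in(t_i,t_{i+1}]$ for some $i<j-Q$, and there are two cases.

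- Suppose that $j$ is the first layer of $v$. Take the block $J$ from Lem. A.1. A leading cell of layer $i$ contains a group of holders of $J$, which was free at time $t_i$. By (G4) and (S1), one of them is black at time $t$. It is adjacent to $v$ by (E3).
- Otherwise $v$ is a holder that also belongs to $C_{j-P,r}$, and $t_{j-P,r}<t$. Since $4\ell\le\kappa$ for large $\kappa$,
$$t\le t_{j-Q}\le t_{j-P}+4\kappa\ell\le t_{j-P,r}+\kappa^2.$$
By (G5), a fuel vertex of $C_{j-P,r}$ is black at time $t$. It is adjacent to $v$ by (E4).

**Scheduled vertices are free.** Let $t=t_{j,r}$ and $v\in C_{j,r}$. If $v$ is a gate or a sink, assume that the cell is leading. We must show that $N[v]$ is white.

Since $t_j\le t\le t_j+\kappa$, property (S1) and the observations above show that the following vertices are white:

- **(a)** all vertices with first layer at least $j+2\kappa$;
- **(b)** gates of layers at most $j-2\kappa$, and holders that have so far been free only for such layers;
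- **(c)** fuel of layers at most $j-P$.

The holders in $C_{j,r}$ fall under (b). Its fuel and leaves have not been free yet. If the cell is leading, neither have the gates and sinks of layer $j$. In particular $v$ is white. We check its neighbors rule by rule.

- *(E1).* Here $v$ is a gate or a sink, so the cell is leading. The gates and sinks of layer $j$ are white, as just noted.
- *(E2), with $v$ as the cell member.* No gate of $\mathrm{In}(j,r)$ is on. If $v$ has other cells, the corresponding gates lie in layers at most $j-P$ or at least $j+P-Q=j+2\kappa$. Use (a) and (b).
- *(E2), with $v$ as the gate.* Here $t=t_j$, and the neighbor lies in a cell of a layer $j'\in(j,j+Q]$. If it is not a holder, it has not been free yet. If it is a holder, it has been free only for layers at most $j'-P\le j-2\kappa$. Use (b).
- *(E3).* If $v$ is a holder of $J$, the neighbor has first layer above $j+Q/2$, and (a) applies. If the first layer of $v$ is in $J$, the neighbor is a holder whose cells all lie below layer $j-Q/2$, and (b) applies.
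- *(E4) and (E5).* The neighbor is a holder, fuel vertex or leaf of $C_{j,r}$, or it is fuel of a layer at most $j-P$, or it has first layer at least $j+P$. Each of these is white.

So $v$ is free, and the induction is complete. ∎

## B Proof of Lemma 6.3

The assumptions give $np\ge\sqrt n$ and $h\le n^{1/14}$. Split the vertices into nearly equal parts $V_1,V_2,V_3$. We reveal the edges in stages.

**Embedding $H$.** Split $V_1$ into $h$ nearly equal buckets. Embed the vertices of $H$ in a degeneracy order, one per bucket. At each step, reveal only the pairs between the current bucket and the vertices already embedded.

Each candidate independently has exactly the required adjacencies with probability at least $p^g(1-p)^h\ge n^{-1/2}/2$. So the embedding fails with probability at most $h\exp(-\Omega(\sqrt n/h))=o(1)$.

Reveal all remaining pairs that meet the copy, and let $X$ be its set of outside neighbors. By Chernoff's bound, all degrees of $G_{n,p}$ are at most $2np$ with probability $1-o(1)$. So we may assume $|X|\le2hnp=o(n)$. The sets $Y_2=V_2\setminus X$ and $Y_3=V_3\setminus X$ then have at least $n/4$ vertices each. No pair outside the copy has been revealed.

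**Dominating most of $X$.** Let $k$ be least with $\pi:=(1-p)^k\le h/(np)$. Then $\pi\ge h/(2np)$.

Scan $Y_2$, accepting each vertex that has no accepted neighbor, until $k$ vertices are accepted. With an unlimited supply, the expected number of scanned vertices would be
$$\sum_{i<k}(1-p)^{-i}\le\frac1{\pi p}\le\frac{2n}h.$$
By Markov's inequality, we obtain an independent set $I_0\subseteq Y_2$ of size $k$ with probability at least $1-8/h$.

Each vertex of $X\cup Y_3$ independently has no neighbor in $I_0$ with probability $\pi$. Let $X'\subseteq X$ and $Y'\subseteq Y_3$ be the sets of such vertices. Their expected sizes are at most $2h^2$ and at least $h/(8p)$, respectively. By the inequalities of Markov and Chernoff, with probability $1-o(1)$,
$$|X'|\le h^3\qquad\text{and}\qquad|Y'|\ge h/(16p).$$

**Dominating the rest.** Reveal the pairs between $X'$ and $Y'$. Some vertex of $X'$ has no neighbor in $Y'$ with probability at most $h^3e^{-h/16}$. Otherwise, choose one such neighbor for each vertex of $X'$, and call the chosen set $I_1$.

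The pairs inside $I_1$ are still unrevealed. So $I_1$ is independent except with probability at most $h^6p\le1/h$. The set $I=I_0\cup I_1$ then has the required properties. ∎
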